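\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\Oc}{{\cO_C}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\rank}{\mathrm{rk}\,}
\newcommand{\codim}{\mathrm{codim}}
\newcommand{\length}{\mathrm{length}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pe}{\PP E^\vee}
\newcommand{\pf}{\PP F^\vee}
\newcommand{\pv}{\PP V^\vee}
\newcommand{\pw}{\PP W^\vee}
\newcommand{\mev}{M_{E,V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Existence of linearly stable scrolls]{A short proof of the existence of linearly stable scrolls over curves}
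\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Linear stability; generated coherent system; scroll}
\subjclass{Primary 14H60; Secondary 14H51.}

\begin{document}

\begin{abstract}
Castorena and Hitching proved that every $\PP^{r-1}$-bundle over a smooth curve admits a linearly stable model in $\PP^{n-1}$ when $n \ge r+2$, with an explicit bound on the degree needed. We give a short proof of their theorem, with the same bound. It works directly with $(r+1)$-tuples of sections, and needs no secant spaces, Hilbert schemes or Quot schemes. We also give a short proof of their theorem on linearly stable systems with nonsemistable kernel bundle, and extend it from $n = r+2$ to all $n \ge r+2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $n$, and $X \subset \pv$ a nondegenerate variety of dimension $r$. Each subspace $W \subset V$ determines a projection $p_W \colon \pv \dashrightarrow \pw$. Mumford \cite[Definition 2.16]{Mum} introduced the following condition, which limits the degree that $X$ can lose under such a projection.

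\begin{definition} \label{DefnMumford}
The variety $X$ is \textsl{linearly stable} if
\[
\frac{\deg (p_W|_X) \cdot \deg p_W (X)}{\dim W - r} \ > \ \frac{\deg X}{n - r}
\]
whenever $W \subsetneq V$ and the closed image $p_W (X)$ has dimension $r$.
\end{definition}

For curves, this condition implies Chow stability \cite[Theorem 4.12]{Mum}, and Mistretta and Stoppino \cite{MS} related it to the stability of kernel bundles. We are concerned with the case where $X$ is a \textsl{scroll}; that is, the image of $\pf \to \pv$, where $F$ is a vector bundle over a smooth curve $C$ and $V \subseteq H^0 (C, F)$ generates $F$. The pair $(F, V)$ is called a \textsl{generated coherent system}. Linear stability was extended to such pairs in \cite{CHL}. We use the version in \cite[Definition 1.2]{CH24}.

\begin{definition} \label{DefnCohSys}
A generated coherent system $(F, V)$ with $\deg F > 0$ is \textsl{linearly stable} if
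\[
\frac{\deg G}{\dim W - \rank G} \ > \ \frac{\deg F}{\dim V - \rank F}
\]
whenever $W \subseteq V$ generates a subsheaf $G \subseteq F$ of positive degree such that $F/G$ is not of the form $\Oc^{\oplus j}$ with $j \ge 0$.
\end{definition}

Our aim is a simple proof of the following result of Castorena and Hitching \cite[Theorem 4.9]{CH25}. Here $\mu^+$ denotes the largest slope of a nonzero subbundle.

\begin{theorem*}[Theorem \ref{Main}]
Let $C$ be a smooth curve of genus $g$, let $E \to C$ be a bundle of rank $r$ and degree $d$, and let $n \ge r+2$. Let $L$ be a line bundle of degree
\begin{equation} \label{Bound}
k \ > \ \max \left\{ 2g - 2 + \mu^+ (E^\vee) + (n-r-1)(r+1) + 1 , \ \frac{(n-r)(r+1) - d}{r} \right\} .
\end{equation}
Then a general $n$-dimensional space of sections of $E \otimes L$ defines a linearly stable generated coherent system, and a linearly stable model $\pe \to \PP^{n-1}$.
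\end{theorem*}

Linear stability of general projections had been studied earlier for canonical curves in \cite{BS}, and for plane models of curves in \cite[{\S} 8]{MS}. Recently, Feyzbakhsh, Novik and Ortega \cite{FNO} proved the stronger property that the kernel bundle is stable, for a general system with semistable bundle of slope greater than $2g-2$ on a general curve of genus $g \ge 8$. For arbitrary $C$ and $E$, the only proof of the theorem known to us is the original one. There, linear stability is first translated into a condition on the spans of certain finite subschemes of $\pe$, called $\pi$-nondefective. This relies on a theorem of Hitching, quoted as \cite[Theorem 2.5]{CH25}, which realises every elementary transformation by such a subscheme and shows that it may be taken curvilinear. The bad centres of projection are then counted over the curvilinear locus of the Hilbert scheme of $\pe$.

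From \cite{CH25} we retain the plan of twisting $E$ and counting parameters, and the reformulation of linear stability in terms of subsheaves of full rank, which we reprove in {\S} \ref{Prelims}. The simplification lies in the count, carried out in {\S} \ref{Existence}, and comes from two observations. Firstly, suppose that $r+1$ sections generate a subsheaf $G$ of finite colength. If, after a change of basis, we hold $r$ of them fixed and move the last without changing the colength, then \emph{$G$ does not move}. So there is no family of subsheaves or subschemes to be parametrised. Secondly, $r+1$ sections are enough to test a subspace $W \subseteq V$ of any codimension $t$, and they can be chosen to depend on only $(r+1)t$ scalars. Together, these show that for general $V$ the degree lost under $p_W$ is at most $(r+1)t$, and the theorem follows at once. The tools required are Serre duality, semicontinuity and the theorem on dimensions of fibres.

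In {\S} \ref{Kernel}, which is independent of {\S} \ref{Existence}, we treat the other existence theorem of Castorena and Hitching \cite[Theorem 5.4]{CH25}. This concerns the \textsl{kernel bundle} $\mev := \mathrm{Ker} (\Oc \otimes V \to E)$, and is contained in the case $n = r+2$ of the next statement.

\begin{theorem*}[Theorem \ref{NotSst}]
Fix $C$, $r$ and $n \ge r+2$. Every semistable bundle $E$ of rank $r$ and sufficiently large degree has a generating space of sections $V$ of dimension $n$ such that $(E, V)$ is linearly stable and $\mev$ is not semistable.
\end{theorem*}

\section{Preliminaries} \label{Prelims}

We fix a smooth connected projective curve $C$ of genus $g \ge 0$ over $\C$. In this section and the next, $F \to C$ is a vector bundle of rank $r \ge 1$. We write $H := H^0 (C, F)$ and $N := \dim H$.

\subsection{Colength and very ampleness}

If $W$ is a subspace of $H$ or a tuple of elements of $H$, we denote by $F_W \subseteq F$ the subsheaf which it generates, and set
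\[
\ell (W) \ := \ \length (F / F_W) .
\]
This is finite exactly when $W$ generates $F$ generically. In that case $\ell (W) = \deg F - \deg F_W \le \deg F$, because a generated bundle has nonnegative degree. On the open set of generically generating tuples in $H^m$, the function $\ell$ is upper semicontinuous: the universal cokernel has support finite over this set, so $\ell$ is the fibre dimension of its direct image.

For $e \ge 1$, one calls $F$ \textsl{$(e-1)$-very ample} if $H \to H^0 (C, F|_D)$ is surjective for all effective divisors $D$ of degree at most $e$. For $e = 1$ this says that $F$ is generated. By Serre duality, $H^1 (C, F(-D))$ is dual to $\Hom (K_C^{-1} (-D), F^\vee)$, which vanishes if $\deg K_C^{-1} (-D) > \mu^+ (F^\vee)$. Hence
\begin{equation} \label{Serre}
2g - 2 + e + \mu^+ (F^\vee) \ < \ 0 \quad \Longrightarrow \quad F \hbox{ is $(e-1)$-very ample.}
\end{equation}

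\subsection{A criterion for linear stability}

The next lemma unwinds the two definitions. It is the part of \cite[Proposition 3.1 and Theorem 3.8]{CH25} that we need, and the device of adding a trivial summand is taken from there.

\begin{lemma} \label{Criterion}
Suppose that $\deg F > 0$ and that $V \subseteq H$ is a generating subspace of dimension $n$. Assume that
\begin{equation} \label{CritIneq}
\ell (W) \ < \ \frac{\deg F}{n-r} \cdot \codim_V W
\end{equation}
for all generically generating $W \subsetneq V$ with $\dim W > r$. Then both $(F, V)$ and the image $X$ of $\psi \colon \pf \to \pv$ are linearly stable, and $\deg \psi \cdot \deg X = \deg F$.
\end{lemma}

\begin{proof}
Since $\ell (W) = \deg F - \deg F_W$, we may rewrite (\ref{CritIneq}) as
\begin{equation} \label{SlopeIneq}
\frac{\deg F_W}{\dim W - r} \ > \ \frac{\deg F}{n-r} .
\end{equation}

As $c_1 (\cO_{\pf} (1))^r = \deg F > 0$, we have $\dim X = r$ and $\deg \psi \cdot \deg X = \deg F$. Suppose that $W \subsetneq V$ and $\dim p_W (X) = r$. Then $\dim W > r$. Also $W$ generically generates $F$, for otherwise the image of a general fibre of $\pf$ would have dimension less than $r-1$. On the birational model $\PP F_W^\vee$ of $\pf$, the map $p_W \circ \psi$ is the morphism defined by $W$. The same degree formula thus gives
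\[
\deg \psi \cdot \deg (p_W|_X) \cdot \deg p_W (X) \ = \ \deg F_W .
\]
Dividing (\ref{SlopeIneq}) by $\deg \psi$, we obtain the inequality of Definition \ref{DefnMumford}.

Now let $(G, W)$ be as in Definition \ref{DefnCohSys}. Enlarge $W$ to $W'$ by adjoining $j = r - \rank G$ elements of $V$ which give a basis of the generic fibre of $F/G$. Then $F_{W'} = G \oplus \Oc^{\oplus j}$. We have $\dim W' - r = \dim W - \rank G$, which is positive since $\deg G > 0$; and $W' \ne V$ since $F/G \not\cong \Oc^{\oplus j}$. Inequality (\ref{SlopeIneq}) for $W'$ is the one required for $(G, W)$.
\end{proof}

\section{Existence of linearly stable scrolls} \label{Existence}

We begin with the key estimate.

\begin{lemma} \label{Key}
Suppose that $F$ is $(e-1)$-very ample, where $e \ge 1$. Then the locus $\{ w \in H^{r+1} : e \le \ell (w) < \infty \}$ has codimension at least $e$ in $H^{r+1}$.
\end{lemma}

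\begin{proof}
The locus is a finite union of level sets of $\ell$, each of which is locally closed. Let $B$ be one of them. We bound the dimension of $B$ at an arbitrary point $w = (w_1 , \ldots , w_{r+1})$.

Set $G := F_w$, and let $S$ be the support of $F/G$, a finite nonempty set. The action of $\GL_{r+1}$ on $w$ changes neither $G$ nor $\dim_w B$. As $G$ is a vector bundle of rank $r$ generated by $w$, after applying a general element of $\GL_{r+1}$ we may assume that
\[
w_1 , \ldots , w_r \hbox{ generate the stalk } G_p \hbox{ for each } p \in S .
\]
In particular, these $r$ sections generate $F$ generically. Let $S'$ be the finite set of points of $C \setminus S$ at which they fail to generate $F$.

Consider a tuple $w' = (w_1 , \ldots , w_r , u) \in B$ which generates $F$ at the points of $S'$. The last condition is open, and it holds for $w$. Then $F_{w'}$ contains $G$ at the points of $S$, and equals $F$ at all other points. Thus $F_{w'} \supseteq G$. As the colengths agree, $F_{w'} = G$, and so $u \in H^0 (C, G)$. This shows that the fibre of the projection $B \to H^r$ to the first $r$ factors has dimension at most $h^0 (C, G)$ at $w$. Therefore,
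\begin{equation} \label{LocalDim}
\dim_w B \ \le \ rN + h^0 (C, G) .
\end{equation}

Finally, choose a quotient $T$ of $F/G$ of length $e$. It is a quotient of $F|_D$ for the divisor $D = \sum_p \length (T_p) \cdot p$ of degree $e$. Hence $H \to H^0 (C, T)$ is surjective. Its kernel contains $H^0 (C, G)$, so $h^0 (C, G) \le N - e$ and $\dim_w B \le (r+1)N - e$.
\end{proof}

\begin{proposition} \label{General}
Suppose that $n \ge r+2$ and that $F$ is $(n-r-1)(r+1)$-very ample. Then $N \ge n$, and a general $n$-dimensional subspace $V \subseteq H$ generates $F$ and satisfies
\begin{equation} \label{Linear}
\ell (W) \ \le \ (r+1) \cdot \codim_V W
\end{equation}
for all generically generating $W \subseteq V$ with $\dim W > r$.
\end{proposition}

\begin{proof}
By very ampleness, $F$ is generated and $N \ge (n-r-1)(r+1) + 1 \ge n$. Hence a general $s = (s_1 , \ldots , s_n) \in H^n$ is a basis of a generically generating subspace $V$.

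Suppose that (\ref{Linear}) fails for some $W$ as in the statement, of codimension $t$. Thus $0 \le t \le n-r-1$. By row reduction, after reordering the $s_i$ we find a basis of $W$ of the form
\[
w_i \ = \ s_i + \sum_{j = n-t+1}^n a_{ij} s_j \qquad (1 \le i \le n-t) .
\]
Some $r$ of these sections generate $F$ generically. Reordering again, we may take them to be the first $r$. Then $w := (w_1 , \ldots , w_{r+1})$ satisfies
\[
(r+1) t + 1 \ \le \ \ell (W) \ \le \ \ell (w) \ < \ \infty .
\]
By Lemma \ref{Key}, such tuples $w$ form a locus of codimension at least $(r+1)t + 1$ in $H^{r+1}$. Now $s$ is a polynomial function of $w$, of the sections $s_{r+2} , \ldots , s_n$, and of the $(r+1)t$ scalars $a_{ij}$ with $i \le r+1$. Hence $s$ lies in a subvariety of $H^n$ of dimension at most
\[
\big( (r+1) N - (r+1) t - 1 \big) + (n-r-1) N + (r+1) t \ = \ nN - 1 .
\]
There are finitely many choices of $t$ and of the ordering, so (\ref{Linear}) holds for general $s$. Taking $W = V$ gives $\ell (V) = 0$; that is, $V$ generates $F$.
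\end{proof}

\begin{theorem} \label{Main}
Let $E \to C$ be any vector bundle of rank $r$ and degree $d$, and let $n \ge r+2$. Let $L$ be a line bundle whose degree $k$ satisfies (\ref{Bound}); for example, the $k$th power of a line bundle of degree one. Then $h^0 (C, E \otimes L) \ge n$, and for a general subspace $V \subseteq H^0 (C, E \otimes L)$ of dimension $n$, the system $(E \otimes L, V)$ is generated and linearly stable. The associated map $\pe \to \PP^{n-1}$ is a linearly stable model of degree $d + kr$.
\end{theorem}

\begin{proof}
Put $F := E \otimes L$, so that $\pf \cong \pe$ and $\mu^+ (F^\vee) = \mu^+ (E^\vee) - k$. By (\ref{Serre}), the first bound in (\ref{Bound}) makes $F$ an $(n-r-1)(r+1)$-very ample bundle. By Proposition \ref{General}, a general $V$ generates $F$ and satisfies (\ref{Linear}). The second bound in (\ref{Bound}) says that
\[
r + 1 \ < \ \frac{d + kr}{n-r} \ = \ \frac{\deg F}{n-r} .
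\]
Thus (\ref{Linear}) implies (\ref{CritIneq}) for $W \ne V$, and Lemma \ref{Criterion} applies.
\end{proof}

\begin{remark}
Codimension estimates like Lemma \ref{Key} are familiar for the boundary strata of Quot schemes, where they are obtained by parametrising torsion quotients; see for instance \cite{Mar}. Choosing sections which form a basis along a given finite set is also a standard step, used for a different purpose in \cite[{\S} 3.2]{FNO}. Here this choice is what allows us to dispense with the parameter space.
\end{remark}

\begin{remark}
Very ampleness can be exchanged for a larger degree. Suppose only that $F$ is generated and $\deg F > (n-r)(r + 1 + rg)$. By Riemann--Roch, $N \ge \deg F + r - rg \ge n$. A general $V$ generates $F$, since the case $t = 0$ above uses Lemma \ref{Key} only for $e = 1$. The sheaf $G$ in (\ref{LocalDim}) contains $\Oc^{\oplus r}$ with colength $\deg G$, whence
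\[
h^0 (C, G) \ \le \ r + \deg F - \ell (w) \ \le \ N + rg - \ell (w) .
\]
Thus the tuples with $e + rg \le \ell (w) < \infty$ have codimension at least $e$, and the count in Proposition \ref{General} yields $\ell (W) \le (r+1)t + rg$. By Lemma \ref{Criterion}, the system $(F, V)$ is linearly stable for general $V$. In this version, $\mu^+ (E^\vee)$ is needed only to ensure that $E \otimes L$ is generated.
\end{remark}

\section{Nonsemistable kernel bundles} \label{Kernel}

Following the proof of \cite[Theorem 5.4]{CH25}, we will write $E$ as a quotient of a fixed bundle of rank $r+1$. That this is possible in large degree was observed by Popa and Roth \cite[{\S} 6]{PR}. We replace the dual span bundle used in \cite{CH25} by a bundle of jets of polynomials, which works for every $n$. Wronskians are used in a similar way to control all subspaces at once in \cite{GK}.

\begin{lemma} \label{Wronskian}
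For $n \ge r+2$, there exists a generated coherent system $(G, V)$ with $\rank G = r+1$ and $\dim V = n$, such that every subspace $W \subseteq V$ with $\dim W > r$ generically generates $G$.
\end{lemma}

\begin{proof}
Let $x$ be a nonconstant rational function on $C$. Let $V \subset \C (C)^{\oplus (r+1)}$ be the space of vectors
\[
\left( f(x) , f'(x) , \ldots , f^{(r)} (x) \right) ,
\]
where $f$ is a polynomial of degree less than $n$. Let $G$ be the $\Oc$-submodule of the constant sheaf $\C (C)^{\oplus (r+1)}$ generated by $V$. Being coherent and torsion free, $G$ is a vector bundle. Any $r+1$ linearly independent polynomials have nonzero Wronskian, so the corresponding vectors are independent over $\C (C)$. This proves both that $\rank G = r+1$ and the assertion about $W$.
\end{proof}

\begin{theorem} \label{NotSst}
Let $r \ge 1$ and $n \ge r+2$. There is an integer $d_0$, depending only on $C$, $r$ and $n$, with the following property. Every semistable bundle $E$ of rank $r$ and degree $d \ge d_0$ has a generating subspace $V \subseteq H^0 (C, E)$ of dimension $n$ such that $(E, V)$ is linearly stable and $\mev$ is not semistable.
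\end{theorem}

\begin{proof}
Take $(G, V)$ from Lemma \ref{Wronskian}, and set $\delta := \deg G \ge 0$. Fix a line bundle $A$ such that $G^\vee \otimes A$ is generated, and choose
\[
d_0 \ > \ \max \{ r (2g - 1 + \deg A) , \ (n-r) \delta \} .
\]
By semistability and (\ref{Serre}), the bundle $E \otimes A^{-1}$ is generated, and hence so is $G^\vee \otimes E$. The nonsurjective $r \times (r+1)$ matrices have codimension two and $\dim C = 1$, so a general map $G \to E$ is surjective. Its kernel is a line bundle of degree $\delta - d < 0$. Thus $V$ injects into $H^0 (C, E)$, and generates $E$.

Suppose that $W \subsetneq V$ and $\dim W > r$. As $E / E_W$ is a quotient of the torsion sheaf $G / G_W$, we have
\[
\length (E / E_W) \ \le \ \length (G / G_W) \ \le \ \delta \ < \ \frac{d}{n-r} .
\]
By Lemma \ref{Criterion}, the system $(E, V)$ is linearly stable. On the other hand, $M_{G,V}$ is a subbundle of $\mev$, and
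\[
\mu (M_{G,V}) \ = \ \frac{-\delta}{n-r-1} \ \ge \ -\delta \ > \ \frac{-d}{n-r} \ = \ \mu (\mev) . \qedhere
\]
\end{proof}

\end{document}
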